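# The Euler characteristic controls étale representation stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a smooth quasi-projective variety over any field. We determine the form of the FI-module $H^i_{\text{ét}}(\mathrm{PConf}_\bullet Y;\mathbb Q_\ell)$: it is the direct sum of a free module and of explicit modules indexed by partitions of the Euler characteristic $\chi(Y)$. It follows that its characters are polynomial for all $n>\chi(Y)$, a range independent of $i$. We also halve the Farb–Wolfson range for the inductive description when $i>2\chi(Y)$, and improve the range in which isotypic components stabilize. Examples show that these ranges are sharp.

## 1. Introduction

Let $Y$ be a smooth, quasi-projective, geometrically connected variety of dimension $d\ge1$ over a field $K$. Let $G$ be the absolute Galois group of $K$. Put $k=\mathbb Q_\ell$, with $\ell\ne\operatorname{char}K$, and write $H^i(Z)=H^i_{\text{ét}}(Z_{\bar K};k)$. Let $\chi$ and $b_1$ be the Euler characteristic and first Betti number of $Y$. Set
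$$\mathcal H^i_n=H^i(\mathrm{PConf}_nY),\qquad 
\delta(i)=\begin{cases}2i&d=1,\\ i&d\ge2.\end{cases}$$
Forgetting points makes $\mathcal H^i$ an FI-module with a $G$-action. Its dimension is eventually a polynomial in $n$, of some degree $\gamma_i\le\delta(i)$.

We say that $\mathcal H^i$ has an *inductive description in degree $D$* if the natural $G$-equivariant map
$$\operatorname*{colim}_{S\subset[n],\ |S|\le D}\mathcal H^i_S\longrightarrow\mathcal H^i_n$$
is an isomorphism for every $n$. Counting dimensions shows that this forces $D\ge\gamma_i$.

For a partition $\lambda$ and an FI-module $V$, put $V_n[\lambda]=\operatorname{Hom}_{S_n}(S^{(n-|\lambda|,\lambda)},V_n)$, where $S^\nu$ denotes a Specht module. This space is zero by convention if $n<|\lambda|+\lambda_1$.

### Previous results

Farb and Wolfson [FW, Theorem A] treat varieties with a good compactification over $\mathbb Z[1/N]$. Their theorem asserts:

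1. an inductive description in degree $2\delta(i)$;
2. stability of each Galois representation $\mathcal H^i_n[\lambda]$;
3. polynomiality of the character of $\mathcal H^i_n$ for $n\ge2\delta(i)$.

(Item 1 is off by one for $Y=\mathbb P^1$ and $i=1$; see §6.) Petersen [Pe] proved finite generation for arbitrary geometrically irreducible varieties, without ranges.

The best ranges known to me were proved in topology.

- For general closed manifolds, Miller–Wilson [MW] give the inductive description in degree $2\delta(i)+1$. Bahran [Ba] gives polynomial characters for $n\ge2\delta(i)-1$, with a smaller $\delta$ for highly connected manifolds. Church [Ch] proves that multiplicities stabilize for $n\ge2\delta(i)$.
- For noncompact manifolds, Church–Ellenberg–Farb [CEF] prove that the FI-module is free, by adding points from infinity.
- For manifolds with a nowhere vanishing vector field, Ellenberg–Wiltshire-Gordon [EW] prove polynomiality for $n>0$. Pagaria [Pa] describes the module structure further when $\chi=0$.
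- For Euclidean spaces, Hersh–Reiner [HR] find the sharp range for multiplicities. It is $n\ge3i+1$ for the plane.

In particular, for projective $Y$ with $\chi\neq0$, all three general ranges were $2\delta(i)+O(1)$.

### New results

**Theorem 1.** *Let $Y$ be as above and $i\ge0$.*

**(a) Polynomial characters, uniformly in $i$.** *For each $g\in G$ there is a character polynomial $Q_{i,g}$ over $k$, of degree at most $\delta(i)$, such that*
$$\operatorname{Tr}(g\sigma\mid\mathcal H^i_n)=Q_{i,g}(\sigma)\qquad\text{for all } n>\chi\text{ and }\sigma\in S_n.$$

**(b) Galois-equivariant freeness.** *Suppose that $\chi\le d$ or that $Y$ is not projective. Then there are $G\times S_a$-representations $W^i_a$ and isomorphisms of $G\times S_n$-representations*
$$\mathcal H^i_n\cong\bigoplus_{a\le\min(n,\delta(i))}\operatorname{Ind}_{S_a\times S_{n-a}}^{S_n}(W^i_a\boxtimes k)\qquad\text{for all }n\ge0,$$
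*compatible with the FI-structure. In this case (a) holds for all $n\ge0$, and the inductive description holds in degree $\gamma_i\le\delta(i)$.*

**(c) The inductive description.** *For every $Y$ and $i$, the inductive description holds in degree $\max(\gamma_i+2,\,2\chi+1)$. If $i>2\chi$, it holds in degree $\delta(i)$.*

**(d) Isotypic components.** *For every $\lambda$ there is a natural $G$-isomorphism $\mathcal H^i_n[\lambda]\to\mathcal H^i_{n+1}[\lambda]$ whenever*
$$n\ge N(i):=\begin{cases}3i+1&d=1,\\ i+\min(i,b_1+1)&d=2,\\ i+\min(i,b_1)&d\ge3.\end{cases}$$

Part (b) applies, for example, to every projective curve of positive genus. The range in (a) is sharp for every $\mathbb P^d$ over a finite field. The degree $\delta(i)$ in (c) cannot be lowered for any $Y$ with $d\ge2$ and $b_1>0$. The range in (d) is exact for every $Y$ with $d\ge3$ and $b_1>0$.

Parts (a) and (c) come from a structure theorem. For a partition $\mu$, padded with zeros, and $j\ge0$, set
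$$\mu^{(j)}=(\mu_1+1,\dots,\mu_j+1,\mu_{j+2},\mu_{j+3},\dots).$$
In §2 we define an FI-module $L(\mu,j)$ with generators $S^{\mu^{(j)}}$ and relations $S^{\mu^{(j+1)}}$.

**Theorem 2.** *As an FI-module, $\mathcal H^i$ is a finite direct sum of a free module and of modules $L(\mu,j)$ with $|\mu|=\chi$.*

*The same holds for $H^i(\mathrm{PConf}_\bullet M;\mathbb Q)$, with $\chi=\chi(M)$, for every closed connected orientable smooth manifold $M$ of dimension at least $2$.*

The proof uses the fibration $\mathrm{PConf}_{m+1}\to\mathrm{PConf}_m$, whose fibre has Euler characteristic $\chi-m$. For $m\ne\chi$, a transfer in the style of Becker–Gottlieb [BG] contracts a complex that detects the torsion in a minimal injective resolution of $\mathcal H^i$.

Characteristic-zero coefficients are essential to the method, and I claim no improvement of the integral results of [MW, Ba]. When $Y$ is projective, $\chi>d$ and $i$ is small compared with $\chi$, the bound in (c) need not improve on theirs.

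## 2. FI-modules

In this section $k$ is any field of characteristic zero. All FI-modules are finitely generated.

### 2.1 Background

For an $S_a$-representation $W$, let $M(W)_n=\operatorname{Ind}_{S_a\times S_{n-a}}^{S_n}(W\boxtimes k)$. Finite sums of such modules are called *free*. They are exactly the projectives.

Let $H_0(V)_n$ be $V_n$ modulo the images of all lower degrees. The projective cover of $V$ is $\bigoplus_aM(H_0(V)_a)\to V$, and we write $\Omega V$ for its kernel. Let $\gamma(V)$ be the degree of the polynomial eventually equal to $\dim V_n$, with $\gamma(V)=-\infty$ for the zero polynomial.

For an $S_a$-representation $T$, define $I(T)$ by
$$\operatorname{Hom}(V,I(T))=\operatorname{Hom}_{S_a}(V_a,T).$$
It is injective. We have $I(T)_n=T^{S_{a-n}}$ for $n\le a$, and $I(T)_n=0$ for $n>a$.

We use three published facts.

- **(F1)** Submodules of finitely generated FI-modules are finitely generated [CEF].
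- **(F2)** Free modules are injective. Every finitely generated module has a finite resolution by finitely generated injectives, and each such injective is the sum of a free module and modules $I(T)$ [SS, §4], [GL].
- **(F3)** Put $\mathbf E=k^\infty$. The functor $V\mapsto V(\mathbf E)=\bigoplus_n(V_n\otimes\mathbf E^{\otimes n})_{S_n}$ identifies FI-modules with polynomial $\mathrm{GL}(\mathbf E)$-equivariant $\operatorname{Sym}\mathbf E$-modules. It takes $M(S^\nu)$ to $\operatorname{Sym}\mathbf E\otimes\mathbf S_\nu\mathbf E$, where $\mathbf S_\nu$ is the Schur functor [SS].

Let $\mu\vdash c$. The minimal free resolution of $I(S^\mu)$ is the Eisenbud–Fløystad–Weyman resolution [EFW]:
$$\cdots\to M(S^{\mu^{(2)}})\to M(S^{\mu^{(1)}})\to M(S^{\mu^{(0)}})\to I(S^\mu)\to0.\tag{1}$$

To see this, let $\mathbf E=\operatorname{Hom}(k,\mathbf E)\subset\mathfrak{gl}(k\oplus\mathbf E)$ act on $\mathbf S_\mu(k\oplus\mathbf E)$. The socle is $\mathbf S_\mu\mathbf E$, so the corresponding FI-module embeds in $I(S^\mu)$. Both modules are $(S^\mu)^{S_{c-n}}$ in degree $n$, so they are equal. Kostant's theorem [Ko] for the abelian nilradical $\mathbf E$ gives
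$$\operatorname{Tor}_j^{\operatorname{Sym}\mathbf E}(k,\mathbf S_\mu(k\oplus\mathbf E))=\mathbf S_{\mu^{(j)}}\mathbf E,$$
which is (1).

**Definition.** $L(\mu,j)=\Omega^jI(S^\mu)$.

The integers $a_j=|\mu^{(j)}|=c+j-\mu_{j+1}$ increase strictly with $j$. From (1) we obtain the following.

- **(L1)** $L(\mu,j)$ vanishes in degrees below $a_j$. It has generators in degree $a_j$ and relations in degree $a_{j+1}$.
- **(L2)** For $j\ge1$, it has the injective resolution
$$0\to L(\mu,j)\to M(S^{\mu^{(j-1)}})\to\cdots\to M(S^{\mu^{(0)}})\to I(S^\mu)\to0.$$
In particular $\gamma(L(\mu,j))=a_{j-1}$.
- **(L3)** If $j\le c$, then $a_{j+1}\le2c+1$. If $j>c$, then $a_{j+1}=a_{j-1}+2$.

### 2.2 A decomposition criterion

Fix $m\ge0$. Let $C_m^j(V)\subset V_{m+j}$ be the sign-isotypic part for the group $S_j$ permuting the last $j$ elements. These spaces form a complex $C_m(V)$ with differential
$$\partial=\sum_{r=1}^{j+1}(-1)^{r-1}(\iota_r)_*,$$
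where $\iota_r:[m+j]\to[m+j+1]$ is the increasing injection that misses $m+r$. The functor $C_m$ is exact. Moreover,
$$H^0C_m(V)=\ker(V_m\to V_{m+1})$$
is the degree $m$ part of the socle of $V$.

**Lemma 2.1.** *If $F$ is free, then $C_m(F)$ is exact. If $T$ is an $S_a$-representation, then $C_m(I(T))$ is exact for $m\ne a$, and is $T$ in degree $0$ for $m=a$.*

*Proof.* The shift $n\mapsto F_{m+n}$ is free. So we may assume $m=0$ and, by passing to summands, $F=k\mathrm{FI}([a],-)$. For $j\geq a$ we have $F_j=k[S_j/S_{j-a}]$. Thus the sign representation occurs once in $F_j$ for $j=a,a+1$, and otherwise does not occur. The differential takes the antisymmetrization of $\mathrm{id}_{[a]}$ to a nonzero multiple of the antisymmetrization of $\iota_1$. This is nonzero because $F_{a+1}$ is the regular representation.

For the second statement it suffices to take $T=kS_a$. Then $I(T)_n$ is the space of functions on $\mathrm{FI}([n],[a])$. The complex $C_m(I(T))$ is the product, over injections $f:[m]\to[a]$, of the augmented cochain complexes of the simplices on $[a]\setminus f([m])$. Such a complex is exact unless its vertex set is empty. ∎

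**Proposition 2.2.** *Let $c\in\mathbb Z$, and suppose that $C_m(V)$ is exact for all $m\ge0$ with $m\ne c$. Then $V$ is the direct sum of a free module and finitely many $L(\mu,j)$ with $|\mu|=c$. In particular, if every $C_m(V)$ is exact, then $V$ is free.*

*Proof.* We induct on the injective dimension of $V$, which is finite by (F2). Let $V\subset J$ be the injective hull. The two modules have the same socle, so $H^0C_m(V)=H^0C_m(J)$ for all $m$. By (F2) and Lemma 2.1,
$$J=F\oplus I(T),$$
where $F$ is free and $T=H^0C_c(V)$. We take $T=0$ if $c<0$. If $V=J$, we are done.

Otherwise $V'=J/V$ has smaller injective dimension. The long exact sequence and Lemma 2.1 give
$$H^jC_m(V')\cong H^{j+1}C_m(V)\qquad(j\ge0).$$
By induction, $V'=F'\oplus I(T')\oplus L'$. Here $F'$ is free, $T'$ is an $S_c$-representation, and $L'$ is a sum of modules $L(\mu,j)$ with $|\mu|=c$ and $j\ge1$.

The module $F'\oplus L'$ embeds in a free module, so it has no torsion. Hence $I(T)\to V'$ lands in $I(T')$. A map to $I(T')$ is determined by its degree $c$ component. That component is zero, since $I(T)_c=T\subset V_c$. Therefore
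$$V=I(T)\oplus\ker(F\twoheadrightarrow V').$$
This kernel is the sum of $\Omega V'$ and a free module, and $\Omega L(\mu,j)=L(\mu,j+1)$. ∎

### 2.3 Two further lemmas

Galois representations need not be semisimple, so equivariant freeness needs its own argument.

**Lemma 2.3.** *Let a group $G$ act on $V$, and suppose that each $C_m(V)$ has a $G$-equivariant contracting homotopy. Then $V\cong\bigoplus_aM(H_0(V)_a)$, equivariantly for $G$.*

*Proof.* The module $V$ is free by Proposition 2.2. Fix $a$, and regard $W=H_0(V)_a$ just as a $G$-representation. Consider the FI-modules
$$A=\operatorname{Hom}_G(W,V)\subset A'=\operatorname{Hom}_k(W,V).$$
Each complex $C_m(A)=\operatorname{Hom}_G(W,C_m(V))$ is contractible. So $A$ is free by (F1) and Proposition 2.2.

Since $\operatorname{End}(A')$ is finite-dimensional, finitely many operators $g_1-1,\dots,g_r-1$ have common kernel $A$. We get an exact sequence
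$$0\to A\to A'\to(A')^r.$$
By (F2), $A$ is a summand of $A'$. Then $A'/A$ is free, so it is a summand of $(A')^r$. The sequence therefore stays exact under any additive functor. Applying $H_0(-)_a$ gives an exact sequence
$$0\to H_0(A)_a\to\operatorname{End}_k(W)\to\operatorname{End}_k(W)^r.$$

The identity of $W$ is $G$-invariant, so it lifts to $A_a$. This lift is a $G$-equivariant section of $V_a\to W$. Averaging over $S_a$ makes it $G\times S_a$-equivariant. These sections define a $G$-equivariant projective cover $\bigoplus_aM(H_0(V)_a)\to V$. It is an isomorphism because $V$ is free. ∎

**Lemma 2.4.** *If $W$ is an $S_a$-representation, every nonzero submodule of $M(W)$ has $\gamma=a$.*

*Proof.* Write $M(W)_n=\bigoplus_{A\subset[n],\,|A|=a}W_A$. Take a vector $v$ in the submodule with a nonzero $A_0$-component. For each $a$-subset $A\subset[n']\setminus[n]$, choose an injection $[n]\to[n']$ carrying $A_0$ onto $A$ and fixing the other elements. Among components indexed by subsets of $[n']\setminus[n]$, the image of $v$ is nonzero only at $A$. These $\binom{n'-n}{a}$ images are therefore linearly independent. ∎

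## 3. The transfer

Fix $m\ge0$. Put $B=\mathrm{PConf}_mY$ and $U=\mathrm{PConf}_{m+1}Y\subset B\times Y$, with projection $\pi:U\to B$. Let $U^{[j]}$ be the $j$-fold fibre power of $U$ over $B$, with $U^{[0]}=B$. It is smooth and contains $\mathrm{PConf}_{m+j}Y$ as a dense open subset.

The next lemma is a relative form of a known observation about sign representations; compare [Pa].

**Lemma 3.1.** *Restriction is an isomorphism $H^i(U^{[j]})^{\mathrm{sgn}}\to C_m^j(\mathcal H^i)$.*

*Proof.* Let $Z=U^{[j]}\setminus\mathrm{PConf}_{m+j}Y$. By Poincaré duality, it suffices to show that $H_c^*(Z)^{\mathrm{sgn}}=0$.

Stratify $Z$ by the pattern of equalities among the last $j$ points. The compactly supported cohomology of an $S_j$-orbit of strata is induced from the stabilizer of one stratum. That stabilizer contains a transposition fixing the stratum pointwise. By Frobenius reciprocity, the sign representation does not occur. The long exact sequences of the stratification finish the proof. ∎

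Since $\pi$ is smooth of relative dimension $d$, there is a trace morphism $R\pi_!k(d)[2d]\to k$, compatible with base change. It assigns to each class in $H^{2d}(B_{\bar K},R\pi_!k(d))$ a trace in $H^0(B)=k$, which can be computed on any geometric fibre.

**Lemma 3.2.** *Suppose that $m\ne\chi$, or that $m\le d$, or that $Y$ is not projective. Then there is a $G$-invariant class $e\in H^{2d}(B_{\bar K},R\pi_!k(d))$ of trace $1$.*

*Proof.* We may replace $K$ by its perfect closure. We first work over $K$ itself, with coefficients $\Lambda=\mathbb Z/\ell^r$.

Let $p:B\times Y\to B$ and $y:B\times Y\to Y$ be the projections, and let $x_1,\dots,x_m:B\to Y$ be the coordinates. The complement of $U$ in $B\times Y$ is the disjoint union of the sections $s_a=(\mathrm{id},x_a)$. There is thus an exact triangle
$$R\pi_!\Lambda\to Rp_!\Lambda\to\Lambda^{\oplus m}\to .$$
Any $z\in H^{2d}(B,Rp_!\Lambda(d))$ with all $s_a^*z=0$ lifts to $H^{2d}(B,R\pi_!\Lambda(d))$, with the same trace. We construct such a $z$ whose trace is the reduction of a nonzero integer $t$ independent of $r$.

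*Case 1: $Y$ is projective and $m\ne\chi$.* Let $[\Delta]$ be the class of the diagonal. Its restriction $\varepsilon=\Delta^*[\Delta]$ has degree $\chi$. Set
$$z=y^*\varepsilon-\sum_{b=1}^m(x_b,y)^*[\Delta].$$
For $b\ne a$, the map $(x_b,x_a):B\to Y\times Y$ avoids the diagonal. Hence
$$s_a^*z=x_a^*\varepsilon-(x_a,x_a)^*[\Delta]=0.$$
The trace is $t=\chi-m$.

*Case 2: $Y$ is projective and $m\le d$.* Let $h$ be a hyperplane class, and set
$$z=(y^*h)^{d-m}\prod_{b=1}^m(y^*h-x_b^*h).$$
The $a$-th factor of the product vanishes on $s_a$. The trace is $t=\deg Y$.

*Case 3: $Y$ is not projective.* In a projective closure of $Y$, choose an integral curve meeting both $Y$ and the boundary. Its intersection with $Y$ is an affine curve, closed in $Y$. On the normalization of this curve, take a nonzero regular function that is not a unit. Pushing forward its divisor gives a zero-cycle on $Y$ of degree $t>0$ that is rationally equivalent to zero.

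The compactly supported class $\zeta$ of this cycle has trace $t$, and its image in $H^{2d}(Y,\Lambda(d))$ is zero. Let $z$ be the base change of $\zeta$ to $B$. Then $s_a^*z$ is the pullback of that zero class by $x_a$.

In every case, the $G$-invariant classes of trace $t$ in $H^{2d}(B_{\bar K},R\pi_!\mathbb Z/\ell^r(d))$ form a nonempty finite set. The inverse limit of these sets over $r$ is nonempty. Choose an element of it and divide by $t$. ∎

**Proposition 3.3.** *Under the hypotheses of Lemma 3.2, the complex $C_m(\mathcal H^i)$ has a $G$-equivariant contracting homotopy.*

*Proof.* For $B'\to B$, let $\pi':U'=U\times_BB'\to B'$ be the base change. By proper base change, $e$ pulls back to a class $e'$. View $u\in H^i(U')$ as a morphism $k\to k[i]$ on $U'_{\bar K}$. Define $\tau(u)\in H^i(B')$ as the composite
$$k\xrightarrow{\ e'\ }R\pi'_!k(d)[2d]\xrightarrow{\ R\pi'_!u\ }R\pi'_!k(d)[2d+i]\xrightarrow{\ \mathrm{Tr}\ }k[i].$$
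Then $\tau\pi'^*=\mathrm{id}$, because $e$ has trace $1$. The map $\tau$ commutes with pullback along $B$-morphisms $B''\to B'$. It is $G$-equivariant because $e$ is invariant.

Take $B'=U^{[j]}$, and regard $U$ as the first factor of $U^{[j+1]}$. Naturality under permutations of the other factors shows that $\tau$ takes sign classes to sign classes. Let $q_r$ be the projection omitting the $r$-th factor. Then
$$\tau q_1^*=\mathrm{id},\qquad \tau q_{r+1}^*=q_r^*\tau\quad(r\ge1).$$
Under Lemma 3.1, the differential of $C_m(\mathcal H^i)$ is $\partial=\sum_r(-1)^{r-1}q_r^*$. Setting $\tau=0$ on $C_m^0$, we obtain $\tau\partial+\partial\tau=\mathrm{id}$. ∎

## 4. Growth estimates

We use the Leray spectral sequence of the inclusion $\mathrm{PConf}_nY\hookrightarrow Y^n$, computed by Totaro [To]. Its FI-structure is described in [CEF, §6]. The computation is local on $Y^n$, where the diagonals look like those of $(\mathbb A^d)^n$, and it holds equally in étale cohomology. See [Pe, §3] for the $\ell$-adic statement in Poincaré dual form.

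Let $A_b$ be the $S_b$-representation $H^{b-1}(\mathrm{PConf}_b\mathbb C;k)$, placed in degree $(b-1)(2d-1)$. The representations $A_1$ and $A_2$ are trivial of dimension one. The only nonzero rows of the spectral sequence are
$$E_2^{p,\,r(2d-1)}(n)=\bigoplus_P H^p(Y^P)\otimes\bigotimes_{\beta\in P}A_{|\beta|}\otimes k(-rd).\tag{2}$$
Here $P$ runs over set partitions of $[n]$ into $n-r$ blocks, and permutations act with Koszul signs. The edge map is the restriction $\varphi:H^i(Y^\bullet)\to\mathcal H^i$. The differential $d_{2d}$ is $H^*(Y^n)$-linear and takes the generator of a two-element block to the class of the corresponding diagonal, up to sign.

Thus $E_2$ is spanned by set partitions whose blocks carry labels from $H^*(Y)$. A block has *type $(b,p)$* if it has size $b$ and a label of degree $p$. Its total degree is $(b-1)(2d-1)+p$.

The FI-maps add blocks of type $(1,0)$. So $E_2$ is free, generated by the labelled partitions with no such block. Every other block has size at most its degree if $d\ge2$, and at most twice its degree if $d=1$. By (F1), we recover that $\mathcal H^i$ is finitely generated, with $\gamma_i\le\delta(i)$.

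**Lemma 4.1.** *If $d\ge2$, then $\gamma(\ker\varphi)\le i-2$. If $Y$ is also projective, then $\gamma(\operatorname{coker}\varphi)\le i-2$.*

*Proof.* Call the degree of a block minus its size its *excess*, and disregard blocks of type $(1,0)$. All excesses are nonnegative, and only type $(1,1)$ has excess zero. A block of size at least two has excess at least $2$, except that type $(2,0)$ has excess $1$ when $d=2$.

The kernel of $\varphi$ is filtered by subquotients of the positive rows of $E_2$ in total degree $i-1$. These have $\gamma\le i-2$.

The cokernel is filtered by the positive rows of $E_\infty$ in total degree $i$. Already on $E_2$, these rows have $\gamma\le i-2$ apart from one summand when $d=2$. That summand $F\subset E_2^{i-3,3}$ is generated by partitions with one block of type $(2,0)$ and $i-3$ blocks of type $(1,1)$.

For $d=2$ we have $E_2=E_4$. Consider the component of $d_4|_F$ having two labels in $H^2(Y)$. It replaces the two-element block by the Künneth component of $[\Delta]$ in $H^2(Y)\otimes H^2(Y)$. This is nonzero because $Y$ is projective. The original block is recovered from the positions of those two labels, so $d_4|_F$ is injective. Hence $\ker d_4$ in this bidegree embeds in $E_2^{i-3,3}/F$, which has $\gamma\le i-2$. ∎

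## 5. Proofs of the theorems

### Theorem 2

The module $\mathcal H^i$ is finitely generated. By Proposition 3.3, $C_m(\mathcal H^i)$ is exact for $m\ne\chi$. Now apply Proposition 2.2.

For a manifold $M$, finite generation is [CEF, Theorem 6.2.1]. If $\dim M$ is even, permutations preserve the orientation of $M^n$. Lemma 3.1, Case 1 of Lemma 3.2, and Proposition 3.3 then apply verbatim to sheaves of $\mathbb Q$-vector spaces, without Tate twists.

If $\dim M$ is odd, then $\chi=0$ and $M$ has a nowhere vanishing vector field. For $m\ge1$, insert a new point very near the first point, in the direction of this field, as in [EW]. This gives an $S_j$-equivariant section of the map $q_1:\mathrm{PConf}_{m+j+1}M\to\mathrm{PConf}_{m+j}M$ that forgets point $m+1$. The section commutes up to homotopy with forgetting any of the last $j$ points. Pullback along it therefore satisfies the identities for $\tau$ in Proposition 3.3. So $C_m$ is exact for $m\ne0$, and Proposition 2.2 applies. ∎

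### Theorem 1(a)

First let $f$ be an endomorphism of a free module $\bigoplus_{a\le D}M(W_a)$. It is triangular, because $\operatorname{Hom}(M(W_a),M(W_b))=0$ for $b>a$. Its diagonal entries come from maps $f_a\in\operatorname{End}_{S_a}(W_a)$. Summing over the $\sigma$-stable subsets of $[n]$ gives, for every $n\ge0$,
$$\operatorname{Tr}(f\sigma)=\sum_{a\le D}\ \sum_{\rho\vdash a}\operatorname{Tr}(f_a\sigma_\rho\mid W_a)\prod_r\binom{X_r(\sigma)}{m_r(\rho)}.\tag{3}$$
Here $X_r$ counts $r$-cycles, $\sigma_\rho$ has cycle type $\rho$, and $m_r(\rho)$ counts parts equal to $r$. This is a character polynomial of degree at most $D$.

By Theorem 2 and (L2), $\mathcal H^i$ has a finite injective resolution with terms $J^s=F^s\oplus I(T^s)$. Each $F^s$ is free and generated in degrees at most $\gamma_i$, and each $I(T^s)$ vanishes in degrees $n>\chi$.

By injectivity, the endomorphism $g$ of $\mathcal H^i$ extends to a chain endomorphism of $J^\bullet$. It preserves the torsion submodules $I(T^s)$, so it induces endomorphisms $g_s$ of the $F^s$. For $n>\chi$,
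$$\operatorname{Tr}(g\sigma\mid\mathcal H^i_n)=\sum_s(-1)^s\operatorname{Tr}(g_s\sigma\mid F^s_n).$$
Formula (3) finishes the proof. ∎

### Theorem 1(b)

The colimit in the inductive description is right exact as a functor of the FI-module. For $M(W)$ with $W$ in degree $a\le D$, the colimit is $\bigoplus_{|A|=a}W_A=M(W)_n$. Hence the inductive description holds in degree $D$ for any module with generators and relations in degrees at most $D$.

Under the hypotheses of (b), every $m\ge0$ satisfies a hypothesis of Lemma 3.2. Proposition 3.3 and Lemma 2.3 give the equivariant isomorphism, with $W^i_a=H_0(\mathcal H^i)_a$. A free module has no generators above its growth degree, so $W^i_a=0$ for $a>\gamma_i$. The remaining claims follow from (3) and the preceding paragraph. ∎

### Theorem 1(c)

The free summand of $\mathcal H^i$ is generated in degrees at most $\gamma_i$. By (L1)–(L3), a summand $L=L(\mu,j)$ has generators and relations in degrees at most
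$$\begin{cases}2\chi+1&j\le\chi,\\ \gamma(L)+2&j>\chi.\end{cases}\tag{4}$$
This proves the first assertion. For the second, assume $i>2\chi$. By (b), we may assume that $Y$ is projective and $\chi>d$.

*Suppose $d\ge2$.* By (4), it suffices to show that every summand $L=L(\mu,j)$ with $j\ge1$ has $\gamma(L)\le i-2$. Suppose instead that $a=\gamma(L)>i-2$.

Write the free module $H^i(Y^\bullet)$ as $\bigoplus_bM(W_b)$. By Lemma 4.1, its submodule $\varphi^{-1}(L)$ has $\gamma\le a$. By Lemma 2.4, this submodule projects to zero in each $M(W_b)$ with $b>a$. It therefore lies in $\bigoplus_{b\le a}M(W_b)$.

By (L1) and (L2), $L_n=0$ for $n\le a$. Thus the composite
$$\bigoplus_{b\le a}M(W_b)\xrightarrow{\ \varphi\ }\mathcal H^i\twoheadrightarrow L$$
is zero. It follows that $L\cap\operatorname{im}\varphi=0$. So $L$ embeds in $\operatorname{coker}\varphi$, contradicting Lemma 4.1.

*Suppose $d=1$.* Then $Y_{\bar K}=\mathbb P^1$, $\chi=2$, and $i\ge5$. If $L(\mu,j)$ is a summand of $\mathcal H^i$, then $H^jC_2(\mathcal H^i)\ne0$ by (L2) and Lemma 2.1. Lemma 3.1 with $m=2$ gives $H^i(U^{[j]})^{\mathrm{sgn}}\ne0$.

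Over $\bar K$, the map $U\to B$ is a Zariski locally trivial bundle with fibre $\mathbb G_m$. The sign part of $H^*(\mathbb G_m^j)$ vanishes in degrees below $j-1$. The Leray spectral sequence of $U^{[j]}\to B$ therefore gives $j\le i+1$. The relations of $L(\mu,j)$ lie in degree
$$a_{j+1}\le j+3\le i+4\le2i.\qquad∎$$

### Theorem 1(d)

We use the Pieri-rule method of Hersh–Reiner [HR]. Under (F3), $V_n[\lambda]$ is the space of highest weight vectors of weight $(n-|\lambda|,\lambda)$ in $V(\mathbf E)$. Multiplication by the first basis vector $e_1\in\mathbf E$ gives a natural transformation of exact functors
$$V_n[\lambda]\to V_{n+1}[\lambda].\tag{5}$$

For $V=M(S^\nu)$, this map is injective, since $V(\mathbf E)$ is a free $\operatorname{Sym}\mathbf E$-module. By Pieri's rule, $V_n[\lambda]$ has dimension one if $\nu/\lambda$ is a horizontal strip and $n-|\lambda|\ge\nu_1$. Otherwise it is zero. Hence (5) is bijective for every $\lambda$ once $n\ge|\nu|+\nu_1$.

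For a polynomial representation, let $w$ be the largest value of $|\nu|+\nu_1$ among its constituents $\mathbf S_\nu\mathbf E$. Equivalently, $w$ is the maximum, over weights, of the polynomial degree plus the exponent of $e_1$. It is therefore additive under tensor products.

By (2), the generators of $E_2$ correspond to the graded symmetric algebra on
$$\bigoplus_{(b,p)\ne(1,0)}H^p(Y)\otimes(A_b\otimes\mathbf E^{\otimes b})_{S_b}.$$
A factor of type $(b,p)$ contributes at most $2b$ to $w$. Types $(1,1)$ and $(2,0)$ have odd cohomological degree, which gives better bounds:
$$w\big(\Lambda^r(H^1(Y)\otimes\mathbf E)\big)\le r+\min(r,b_1),\qquad w\big(\Lambda^s\operatorname{Sym}^2\mathbf E\big)\le3s+1.$$
The first holds because at most $b_1$ factors of a nonzero wedge can lie in $H^1(Y)\otimes e_1$. The second holds because at most one factor can be $e_1^2$.

Now consider generators of total degree $i$.

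- If $d=1$, every type other than $(2,0)$ has $2b$ at most three times its degree. So $w\le3i+1$.
- If $d\ge3$, every type other than $(1,1)$ has $2b$ at most its degree. So $w\le i+\min(i,b_1)$.
- If $d=2$, every type other than $(1,1)$ and $(2,0)$ has $2b$ at most its degree. Suppose these two types occur $r$ and $s$ times. If $s=0$, then $w\le i+\min(i,b_1)$. If $s>0$, then $r\le i-3$ and $w\le i+\min(r,b_1)+1$.

In every case $w\le N(i)$.

The function $N$ is nondecreasing. So for $n\ge N(i)$, the map (5) on $E_2$ is bijective in total degrees at most $i$ and injective in total degree $i+1$. This property passes from a map of cochain complexes to its cohomology. It therefore holds on every page, and on the abutment. Naturality gives $G$-equivariance. ∎

## 6. Sharpness

**The range $n>\chi$ in (a).** Take $Y=\mathbb P^d$ over $\mathbb F_q$, and put $c=\chi=d+1$ and $i=d(d+1)$. We show that (a) fails at $n=c$ for some power of Frobenius.

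In total degree $i$, geometric Frobenius acts on row $r(2d-1)$ of (2) by $q^{(i+r)/2}$. Thus $R=\operatorname{im}\varphi$ is a summand of $\mathcal H^i$, cut out by a polynomial in Frobenius. It suffices to show that the character of $R_c$ differs from the eventual character polynomial $Q_R$.

Proposition 2.2 applies to the summand $R$. By (L2) and (3), as class functions on $S_c$,
$$\operatorname{char}(R_c)-Q_R=\sum_{\text{summands }L(\mu,j)\text{ of }R}(-1)^j\operatorname{char}(S^\mu).\tag{6}$$
We show that for $\mu=(1^c)$, the index $j=0$ occurs and no other index does.

Let $h_a$ be the hyperplane class of the $a$-th factor. The Vandermonde class
$$v=\det(h_a^r)_{1\le a\le c,\ 0\le r\le d}$$
is a nonzero sign class in $H^i(Y^c)$. By Lemma 3.1 with $m=0$, it is nonzero in $R_c$. On $\mathrm{PConf}_{c+1}Y$ the diagonal classes vanish, so
$$\sum_{r=0}^dh_a^r\,h_{c+1}^{d-r}=0\qquad(1\le a\le c).$$
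Cramer's rule gives $v\,h_{c+1}^{d-r}=0$ for every $r$. Taking $r=d$ shows that $v$ maps to zero in $R_{c+1}$. Hence $L((1^c),0)$ is a summand of $R$.

The module $R$ is a quotient of $H^i(Y^\bullet)$. Among the generators of the latter, the multiplicity space of $S^\nu$ is the degree $i$ part of $\mathbf S_\nu\langle h,\dots,h^d\rangle$. If $\nu$ has at least $d$ rows, this vanishes unless $\nu=(1^d)$, because $i=2+4+\dots+2d$. For $j\ge1$, the partition $(1^c)^{(j)}$ has at least $d$ rows and is not $(1^d)$. So $L((1^c),j)$ is not a summand of $R$.

The sign character therefore has positive coefficient in (6), as required.

**The degrees in (c).** Suppose $d\ge2$ and $b_1>0$. Then $H^i(Y^\bullet)$ has the nonzero generators $H^1(Y)^{\otimes i}$ in degree $i$. By Lemma 4.1, $\gamma_i=i$. For $Y=\mathbb A^1$, formula (2) gives $\gamma_i=2i$. In both cases no degree below $\delta(i)$ is possible.

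The term $2\chi+1$ is attained for $Y=\mathbb P^1$ and $i=1$. Here $\dim\mathcal H^1_n$ is $0$ for $n\le3$, is $2$ for $n=4$, and is $5$ for $n=5$. The colimit over subsets of $[5]$ of size at most $4$ has dimension $10$. So degree $4$ fails, and $5=2\chi+1$ is optimal. This is the exception to the range stated in [FW].

**The range in (d).** Suppose $d\ge3$, $b_1>0$ and $i\ge1$. Let $\nu\vdash i$ be the hook with $\nu_1=\min(i,b_1)$. By the Cauchy formula, $\mathbf S_\nu\mathbf E$ occurs in $\Lambda^i(H^1(Y)\otimes\mathbf E)$. Thus $S^{(n-i,\nu)}$ occurs in $H^i(Y^n)$ for large $n$.

Its dimension has order $n^i$, so by Lemma 4.1 it survives in $\mathcal H^i_n$ for large $n$. But $\mathcal H^i_n[\nu]=0$ for $n<i+\nu_1=N(i)$. Stabilization therefore begins exactly at $N(i)$.

For $d=1$, the range $3i+1$ is attained by $\mathbb A^1$ [HR]. For $d=2$ and $b_1>0$, the argument just given shows that $N(i)$ is within one of optimal.
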